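\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand\theintrotheorem{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\bS{\mathbb S}
\newcommand\bD{\mathbf D}
\newcommand\Ver{\mathrm{Ver}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\triv{\mathrm{triv}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\End{\operatorname{End}}
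\newcommand\iEnd{\underline{\operatorname{End}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tilt{\operatorname{Tilt}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\gr{\operatorname{gr}}
\newcommand\FPdim{\operatorname{FPdim}}
\renewcommand\o\otimes
\newcommand\ol\overline
\newcommand\one{\mathbf 1}
\newcommand\kk{\Bbbk}

\title[General linear groups in higher Verlinde categories]{Irreducible representations of general linear groups in higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible representations of the group scheme $\GL(X)$ for every semisimple object $X$ of every higher Verlinde category $\Ver_{p^r}$. The classification rests on a Steinberg tensor product theorem, which we prove for arbitrary $X$, and on a hook theorem in characteristic $p$, in which Demazure crystals take the place of hooks. As a consequence, we parametrize the modules for symmetric groups that occur in tensor powers of semisimple objects.
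\end{abstract}

\maketitle

\section{Introduction}

The higher Verlinde categories $\Ver_{p^r}$ were constructed in \cite{BEO,Cou21}. By \cite{CF26}, every finite symmetric tensor category over an algebraically closed field of characteristic $p$ is a category of representations of a group scheme in one of them. The basic examples of group schemes in $\Ver_{p^r}$ are the general linear groups $\GL(X)$, and the first problem about them is to find their irreducible representations. By \cite{Cou26}, this amounts to finding the simple polynomial functors that do not vanish on $X$, or the indecomposable modules for symmetric groups that arise from the braiding on the powers of $X$. The study of these functors is proposed in \cite{CF26} as one of the next steps for the subject.

For super vector spaces, the polynomial representations were classified in \cite{Don01,BK03}. For $\Ver_p$, highest weight theory was developed in \cite{Ven} and a tensor product theorem was proved in \cite{Kan}. For $r>1$, we are aware of two cases that have been studied. The groups $\GL(X)$ with $X\in\Ver_4^+$ are treated in \cite{Hu}, where a tensor product theorem involving the square of the Frobenius map is conjectured. The categories $\Ver_{p^r}(\SL_t)$ of \cite{New26} correspond to simple objects whose label has a single $p$-adic digit. We first prove a tensor product theorem with no restriction on $p$, $r$ or $X$.

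\begin{introtheorem}[Theorem~\ref{thm:steinberg}] \label{thm:A}
Let $X=\bigoplus_Y U_Y\o Y$ be an object of $\Ver_{p^r}$, where the $Y$ are pairwise non-isomorphic indecomposable objects and the $U_Y$ are vector spaces. There are a homomorphism $\Fr\colon\GL(X)\to\prod_Y\GL(U_Y^{(r)})$ and a finite set of \emph{restricted} representations of $\GL(X)$ such that the irreducible representations of $\GL(X)$ are, without repetition, the products $R\o\Fr^*W$ with $R$ restricted and $W$ irreducible.
\end{introtheorem}

For semisimple $X$ we determine the restricted representations. The simple objects $L(t_1,\dots,t_r)$ of $\Ver_{p^r}$ are labeled by sequences with $1\le t_k\le p$ and $t_1\ne p$. Every simple module $D$ for a symmetric group defines a Schur functor $\bS_D$. To a semisimple object $Z$ we attach an explicit $p$-core $\kappa(Z)$, see Definition~\ref{def:core}.

\begin{introtheorem}[Theorems~\ref{thm:hook} and~\ref{thm:classification}] \label{thm:B}
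Let $X\in\Ver_{p^r}$ be semisimple.

(a) We have $\bS_D(X)\neq0$ if and only if $D$ lies in the Demazure crystal of $\kappa(X)$.

(b) The group $\GL(X)$ acts on explicit semisimple objects $X_u$, indexed by the labels $u$ of length less than $r$. Its restricted representations are, without repetition, the products $\bigotimes_u\bS_{D_u}(X_u)$ with $D_u$ in the Demazure crystal of $\kappa(X_u)$.
\end{introtheorem}

For instance, up to twists by a character of degree $p^r$, the group $\GL(L(t_1,\dots,t_r))$ has exactly
$$
\prod_{k=1}^r\binom{p}{t_k}^{t_{k+1}\cdots t_r}
$$
irreducible representations. For non-semisimple $X$ we construct the restricted representations, but we do not enumerate them. We do not compute characters.

Our main tool is the transfer functor
$$
G\colon\cB\boxtimes\Ver_{p^r}\to\Ver_{p^{r+1}}
$$
introduced by Coulembier, Flake, Newton and Ostrik in \cite{CFNO}, where $\cB$ is a category of $\GL_t$-modules with weights bounded by $p^r$. They use it to compute symmetric powers. We apply it to all polynomial functors of degree at most $p^r$, and find that the additive ones act on simple objects by shifting digits. In higher degrees we use their bound on symmetric degrees, which we extend to non-split embeddings of the unit object. Both steps are carried out in Section~\ref{sec:cuspidal}.

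Section~\ref{sec:steinberg} assembles all simple polynomial functors from the additive ones. The argument there adapts the use of cross effects in \cite{DTV}, where the functors take values in vector spaces. We prove the hook theorem in Section~\ref{sec:hook} and state the classification and its consequences in Section~\ref{sec:classification}.

\subsection*{Use of AI} This article was written by an AI system. No proof depends on machine computation.

\section{Background}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$, and $U^{(j)}$ is the $j$-th Frobenius twist of a vector space or representation $U$.

\subsection{General linear groups} \label{bg:GL}

Let $\cC$ be a finite symmetric tensor category over $\kk$, with projective generator $P$. If $A$ is an algebra in $\cC$, then $A\o P$ is a projective generator for the $A$-modules in $\cC$. So these modules form the module category of a finite-dimensional algebra, and the usual facts on idempotents apply to them.

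For $X\in\cC$, write $\iEnd X=X\o X^*$ and $\cO_X=\Sym((\iEnd X)^*)$. This is the coordinate algebra of a monoid scheme, with group of units $\GL(X)$. A \emph{polynomial representation of degree $d$} is a comodule for the degree $d$ part of $\cO_X$, or equivalently a module for the \emph{Schur algebra}
$$
\cS_d(X):=\Gamma^d(\iEnd X)=\iEnd(X^{\o d})^{S_d}.
$$
Here $\Gamma^dZ=(Z^{\o d})^{S_d}$.

Any representation can be tensored with an object of $\cC$ with trivial action. To remove this redundancy, we let $\Rep\GL(X)$ be the tensor category generated by the representation $X$, and we reserve the word \emph{irreducible} for its simple objects. On objects of $\Rep\GL(X)$, the action of the fundamental group of $\cC$ through $\GL(X)$ is the canonical one, see \cite[\S8]{Del90}. Hence an object with trivial action lies in $\Rep\GL(X)$ only if it is a sum of copies of $\one$. In particular:
\begin{equation}\label{eq:compatible}
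\text{if $F\ne0$ and $F\o L$ lie in $\Rep\GL(X)$, with $L\in\cC$ simple, then $L\cong\one$.}
\end{equation}

\subsection{Polynomial functors}

The functors below and their relation to Schur algebras are due to \cite{Cou26}. We include proofs of the facts we need.

Let $M$ be an indecomposable $\kk S_d$-module, whose \emph{degree} is $d$, and let $M\to N$ be a left almost split map. For $W\in\cC$ with an action of $S_d$, set
$$
[W:M]:=\operatorname{coker}\big((N^*\o W)^{S_d}\to(M^*\o W)^{S_d}\big),\qquad
\Phi_M(X):=[X^{\o d}:M].
$$
The construction $[-:M]$ commutes with exact linear functors. For a $\kk S_d$-module $W$, the dimension of $[W:M]$ is the multiplicity of $M$ as a direct summand of $W$. Thus $\Phi_M(X)\ne0$ if and only if $M$ is a summand of $\Hom(P,X^{\o d})$. In this case we say that $M$ \emph{occurs in $X$}.

\begin{lemma}\label{lem:schur}
The morphism $\cS_d(X)\to\prod_M\iEnd\Phi_M(X)$ is an epimorphism with nilpotent kernel. Hence the simple $\cS_d(X)$-modules in $\cC$ are, without repetition, the $\Phi_M(X)\o L$ with $M$ occurring in $X$ and $L\in\cC$ simple.
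\end{lemma}

\begin{proof}
The exact functor $\Hom(P^*,-\o-)$ on $\cC\boxtimes\cC$ is represented by a projective object $\bigoplus_iP_i\boxtimes P_i'$. By the Yoneda lemma, $P\o W\cong\bigoplus_iP_i^*\o\Hom(P_i',W)$ naturally in $W\in\cC$. So there is an equivariant isomorphism $P\o X^{\o d}\cong\bigoplus_MP_M\o M$, where $S_d$ acts trivially on the objects $P_M$. Applying $[-:M]$ gives $P_M\cong P\o\Phi_M(X)$.

The faithful exact functor $h=\Hom(P,P\o-)$ therefore sends our morphism to
\begin{equation}\label{eq:blocks}
\bigoplus_{M,M'}\Hom(P_M,P_{M'})\o\Hom_{S_d}(M,M')\to\prod_M\End(P_M),
\end{equation}
which is surjective with nilpotent kernel. As $P$ is a projective generator, $h(J^k)=h(J)^k$ for every ideal $J$. The lemma follows.
\end{proof}

Two families of modules $M$ are of special importance. First, if $M=P(D)$ is the projective cover of a simple module $D$, we call $\bS_D:=\Phi_{P(D)}$ a \emph{Schur functor}. Here we may take $N=M/\operatorname{soc}M$. Write $M=\kk S_d\,\epsilon$ with $\epsilon$ idempotent, and let $z_D\in\epsilon\,\kk S_d\,\epsilon$ be an endomorphism of $M$ with image $\operatorname{soc}M$. Then
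\begin{equation}\label{eq:image}
\bS_D(X)\cong\operatorname{im}\big(z_D\colon X^{\o d}\to X^{\o d}\big).
\end{equation}
We let $\Omega(X)$ be the set of simple modules $D$, of all degrees $d\ge0$, with $\bS_D(X)\ne0$. For a vector space $U$, it is classical that the non-zero $\bS_D(U)$ are the $p^{\dim U}$ simple $\GL(U)$-modules whose highest weight is a $p$-restricted partition.

Second, we call $M$ \emph{cuspidal} if $d\ge1$ and $M$ is not a summand of a module induced from any $S_a\times S_{d-a}$ with $0<a<d$. For $Z\in\cC$, let $Q_d(Z)$ be the quotient of $\Gamma^dZ$ by the images of the relative traces $\Gamma^aZ\o\Gamma^{d-a}Z\to\Gamma^dZ$ with $0<a<d$. The dual of $Q_d(Z^*)$ is the object $\Prim_d(Z)$ of primitives of degree $d$ in the Hopf algebra $\Sym Z$ in which $Z$ is primitive.

\begin{lemma}\label{lem:cuspidal}
(a) If $M$ is cuspidal, then its degree is a power $p^j$, the functor $\Phi_M$ is additive, and $\Phi_M(U\o X)\cong U^{(j)}\o\Phi_M(X)$ naturally in the vector space $U$.

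(b) The object $Q_d(\iEnd X)$ is a quotient algebra of $\cS_d(X)$. Its simple quotients are the algebras $\iEnd\Phi_M(X)$ with $M$ cuspidal and occurring in $X$.
\end{lemma}

\begin{proof}
(a) A Sylow $p$-subgroup of $S_d$ must be transitive, so $d=p^j$. The complement of $X^{\o d}\oplus Y^{\o d}$ in $(X\oplus Y)^{\o d}$ is a sum of induced objects, so $\Phi_M$ is additive. It sends a scalar $\lambda$ to $\lambda^d$, which gives the last claim.

(b) The relative traces form an ideal. By \eqref{eq:blocks}, it acts by zero on $\Phi_M(X)\ne0$ if and only if all relative traces in $\End_{S_d}(M)$ from the subgroups $S_a\times S_{d-a}$ lie in the radical. By Higman's criterion, this means that $M$ is cuspidal.
\end{proof}

\subsection{Higher Verlinde categories}

We refer to \cite{BEO} for the following facts. There are inclusions $\Ver_p\subset\Ver_{p^2}\subset\cdots$ and symmetric monoidal functors $F_k\colon\Tilt\SL_2\to\Ver_{p^k}$. All projective objects lie in the image of $F_k$, and $\FPdim F_k(T)$ is the value of the character of $T$ at $\xi_k:=\exp(\pi\sqrt{-1}/p^k)$.

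For $1\le t\le p$, let $E_k(t):=F_k(T_{t-1})$, where $T_{t-1}$ is the simple tilting module of dimension $t$. Set
$$
L(t_1,\dots,t_r):=E_1(t_1)\o\dots\o E_r(t_r),\qquad 1\le t_k\le p.
$$
This object is zero if $t_1=p$. Otherwise we call $(t_1,\dots,t_r)$ a \emph{label}. The labels of length $r$ parametrize the simple objects of $\Ver_{p^r}$. The object $L(1,p,\dots,p)$ is projective.

For $p=2$, the only invertible object is $\one$. For $p>2$ there is one more, namely $\ol\one=E_1(p-1)$, and $\ol\one\o E_1(s)\cong E_1(p-s)$. In this case $\Ver_{p^r}$ is graded by $\mathbb Z/2$, with $E_k(t)$ of degree $t-1$.

We use the following two results of \cite{CFNO}. Fix $r\ge1$ and $2\le t\le p$. Let $V$ be the natural $\GL_t$-module, and let $\cB\subset\Rep\GL_t$ be the Serre subcategory of modules whose weights have all coordinates in $[0,p^r]$.

\begin{theorem}[{\cite[Lemmas~3.1 and~3.3]{CFNO}}]\label{thm:transfer}
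There is a linear symmetric monoidal functor $G$ to $\Ver_{p^{r+1}}$, defined on a full monoidal subcategory of $\Rep\GL_t\boxtimes\Ver_{p^r}$ containing $\cB\boxtimes\Ver_{p^r}$, which is exact on $\cB\boxtimes\Ver_{p^r}$ and satisfies
$$
G(V^{(j)}\boxtimes Y)\cong E_{r+1-j}(t)\o Y\qquad\text{for }0\le j\le r.
$$
\end{theorem}

On the first factor, $G$ is restriction to the principal $\SL_2$ followed by an extension $\ol F_{r+1}$ of $F_{r+1}$. The formula for $j>0$ holds because the inclusion $\Ver_{p^k}\subset\Ver_{p^{k+1}}$ is induced by the Frobenius twist, that is, $\ol F_{k+1}(T^{(1)})\cong\ol F_k(T)$, see \cite[Section~4.10]{BEO} and \cite{New26}.

\begin{theorem}[{\cite[Corollary~3.9 and Proposition~4.1]{CFNO}}]\label{thm:MN}
If $L\not\cong\one$ is simple in $\Ver_{p^r}$, then $\Sym^dL=0$ for $d\ge p^r$. If $\one\to Z$ is a non-split monomorphism, then $\one\to\Sym^dZ$ is zero for some $d$.
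\end{theorem}

For non-invertible simple $L$, the last non-zero symmetric power of $L$ is invertible, by \cite[Proposition~2.3.2]{CEN}.

\section{Cuspidal functors on higher Verlinde categories}\label{sec:cuspidal}

We fix $r\ge1$ and write $q=p^r$.

\subsection{Transfer in low degrees}

\begin{proposition}\label{prop:shift}
Let $M$ be cuspidal of degree $p^j$, with $1\le j\le r$. Then, for every label,
$$
\Phi_M\big(L(t_1,\dots,t_r)\big)\cong\Phi_M\big(L(t_1,\dots,t_j)\big)\o L(t_{j+1},\dots,t_r).
$$
\end{proposition}

\begin{proof}
By induction on the length of the label, it suffices to show that
$$
\Phi_M(E_{r+1}(t)\o Y)\cong E_{r+1-j}(t)\o\Phi_M(Y)\qquad\text{for }Y\in\Ver_{p^r}\text{ and }j\le r.
$$
We may assume $t\ge2$. Set $d=p^j$. As $d\le p^r$, the object $(V\boxtimes Y)^{\o d}$ lies in $\cB\boxtimes\Ver_{p^r}$. The functor $G$ sends it, with its $S_d$-action, to $(E_{r+1}(t)\o Y)^{\o d}$. Since $G$ is exact on this subcategory, it commutes with $[-:M]$. By Lemma~\ref{lem:cuspidal}(a),
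$$
\Phi_M(E_{r+1}(t)\o Y)\cong G\big(\Phi_M(V\boxtimes Y)\big)\cong G\big(V^{(j)}\boxtimes\Phi_M(Y)\big),
$$
and Theorem~\ref{thm:transfer} identifies the last object.
\end{proof}

\subsection{Degree bounds}

Let $L\subset Z$ be a simple subobject in $\Ver_{p^r}$. Set $H=\Sym Z$ and $A=\Sym(Z/L)$, and let $K$ be the image of $\Sym L$ in $H$. For the filtration of $H$ by powers of the ideal generated by $L$, we have an isomorphism of bigraded Hopf algebras
\begin{equation}\label{eq:gr}
\gr H\cong K\o A,
\end{equation}
compare \cite[Theorem~3.3.2]{CEO}. Indeed, $K$ and $A$ are the two edges of the bigrading, so they are both Hopf subalgebras and Hopf quotients of $\gr H$. Multiplication $K\o A\to\gr H$ is onto. The coproduct followed by the two projections is a left inverse, as one checks on generators.

The next lemma makes the second part of Theorem~\ref{thm:MN} effective.

\begin{lemma}\label{lem:bound}
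Unless $L$ is a split copy of $\one$, we have $K_d=0$ for all $d\ge q$.
\end{lemma}

\begin{proof}
For a connected graded algebra $B$, let $\Tor_i^B$ denote $\Tor_i^B(\one,\one)$. It is computed by the bar complex, or by any resolution with terms of the form $B\o W$. Call $B$ \emph{small} if $\Tor_1^B$, $\Tor^B_2$ and $\Tor^B_3$ are concentrated in degrees at most $1$, $q$ and $2q-1$, respectively. Since $q\ge2$, a tensor product of small algebras is small. By filtering the bar complex, we see that $H$ is small if $\gr H$ is.

The algebra $\kk[x]$ is small. So is any $B$ that is generated by $B_1$ and vanishes in degrees $\ge q$. Indeed, there is a resolution
$$
\cdots\to B\o W_3\to B\o W_2\to B\o B_1\to B\to\one
$$
in which each $W_i$ is the kernel of the following map. Here $W_2$ lies in degrees $\le q$, and $W_3$ in degrees $\le2q-1$.

We prove the lemma together with the smallness of $H$, by induction on the length of $Z$. Thus $A$ is small. By \eqref{eq:gr} and the previous paragraph, smallness of $H$ follows from the assertion about $K$. For $L\not\cong\one$, that assertion is part of Theorem~\ref{thm:MN}.

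Let $L$ be a non-split copy of $\one$. By Theorem~\ref{thm:MN}, $K$ is a finite graded Hopf quotient of $\kk[x]$, so $K=\kk[x]/(x^N)$ with $N\ge p$ a power of $p$. By \eqref{eq:gr}, the complex
$$
\cdots\xrightarrow{\ x\ }H\xrightarrow{x^{N-1}}H\xrightarrow{\ x\ }H\to A\to0
$$
is exact. Hence $\Tor_b^H(A,\one)$ is a copy of $\one$ in degree $0,1,N$ for $b=0,1,2$, respectively. Consider the change of rings spectral sequence
$$
E^2_{a,b}=\Tor_a^A(\one,\Tor_b^H(A,\one))\ \Longrightarrow\ \Tor^H_{a+b}.
$$
The terms $E^2_{2,1}$ and $E^2_{3,0}$ lie in degrees at most $2q-1$. If $N\ge2q$, then $E^2_{0,2}$ survives, and $\Tor_2^H$ is non-zero in degree $N>2$. This is impossible, as $H$ is a quadratic algebra. So $N<2q$, and therefore $N\le q$.
\end{proof}

Let $Z_{\triv}=\Hom(Z,\one)^*\o\one$ be the largest quotient of $Z$ that is a sum of copies of $\one$. If $Z\ne Z_{\triv}$, then Lemma~\ref{lem:bound} applies to any simple subobject of the kernel of $Z\to Z_{\triv}$. So this map is a composite of quotients $Z'\to Z'/L$ to which the lemma applies.

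\begin{proposition}\label{prop:prim}
For $Z\in\Ver_{p^r}$ and $j\ge r$, the morphism
$$
\Prim_{p^j}(Z)\to\Prim_{p^j}(Z_{\triv})=Z_{\triv}^{(j)}
$$
is an isomorphism.
\end{proposition}

\begin{proof}
Let $d\ge q$, let $L\subset Z$ be as in Lemma~\ref{lem:bound}, and let $W$ be the kernel of $\Prim_d(Z)\to\Prim_d(Z/L)$. The primitives of $K\o A$ are the direct sum of those of $K$ and those of $A$. Hence $\gr W\subset K_d=0$. Repeating this step proves injectivity.

For surjectivity, it suffices to treat the projective cover $P_\one$ of $\one$, since every morphism $\one\to Z_{\triv}$ lifts to a morphism $P_\one\to Z$. It also suffices to treat $j=r$, since the $p$-th power of a primitive morphism $\one\to\Sym Z$ is primitive. The functor $\Prim_q$ is additive, and by injectivity it vanishes on all other indecomposable projectives. So we only need one projective object $Z$ with $\Prim_q(Z)\ne0$.

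For $r=1$, take $Z=\one$. For $r\ge2$, let $St=L(1,p,\dots,p)$ and take $Z=(\iEnd St)^*$, so that $H=\cO_{St}$. The last non-zero power $\Sym^mSt$ is invertible, and $0<m<q$. Its matrix coefficient is a morphism $y\colon\one\to H_m$ with value $1$ at the identity. In particular, $y^p\ne0$.

Let $\Delta$ be the coproduct of $H$ for which $Z$ is primitive. As the ring $\Hom(\one,H\o H)$ is commutative, $\Delta(y^p)=\Delta(y)^p$ has components only in bidegrees divisible by $p$. Take the least $d>0$ for which the component in $H_d\o H_{pm-d}$ is non-zero. By coassociativity, this component lies in $\Prim_d(Z)\o H_{pm-d}$. Thus $\Prim_d(Z)\ne0$, where $p\le d\le pm<pq$.

By Lemma~\ref{lem:cuspidal}, a cuspidal module $M$ of degree $d$ occurs in $St$, and $d=p^j$ with $1\le j\le r$. If $j<r$, then Proposition~\ref{prop:shift} gives $\Phi_M(St)=0$, since $L(p,\dots,p)=0$. Hence $d=q$.
\end{proof}

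\subsection{The Frobenius homomorphism}

\begin{corollary}\label{cor:high}
Let $j\ge r$. In each indecomposable $Y\in\Ver_{p^r}$ there occurs exactly one cuspidal module $M_j(Y)$ of degree $p^j$, and the object $\Phi_{M_j(Y)}(Y)$ is invertible. If $M_j(Y)\cong M_j(Y')$, then $Y\cong Y'$.
\end{corollary}

\begin{proof}
By the dual of Proposition~\ref{prop:prim}, the algebra morphism $\End(X)\o\one\to\iEnd X$ induces an isomorphism $\End(X)^{(j)}\o\one\cong Q_{p^j}(\iEnd X)$ for every $X$. Modulo its radical, $\End(X)$ is $\kk$ for $X=Y$, and $\kk\times\kk$ for $X=Y\oplus Y'$ with $Y\not\cong Y'$. Now apply Lemma~\ref{lem:cuspidal}.
\end{proof}

The functors $\Phi_{M_j(Y)}$ should be compared with the higher Frobenius functors of \cite{CF-frob,CF26}, which are obtained from $X^{\o p^j}$ by restriction to an elementary abelian subgroup.

Let $X=\bigoplus_YU_Y\o Y$ as in Theorem~\ref{thm:A}, and put $\varepsilon_Y=\Phi_{M_r(Y)}(Y)$. The actions on the objects $\Phi_{M_r(Y)}(X)=U_Y^{(r)}\o\varepsilon_Y$ define the \emph{Frobenius homomorphism}
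$$
\Fr\colon\GL(X)\to\prod_Y\GL(U_Y^{(r)}\o\varepsilon_Y)=\prod_Y\GL(U_Y^{(r)}).
$$
If $W$ is a simple module for the target, of degree $d_Y$ in the factor $Y$, then $\Fr^*W$ denotes its pullback, with underlying object $W\o\bigotimes_Y\varepsilon_Y^{\o d_Y}$.

Let $\cO_0=\Sym(\End(X)^*)$, a polynomial ring and a quotient of $\cO_X$. The matrix coefficients of $\Phi_{M_j(Y)}(X)$ are primitive. Their images in $\cO_0$ are the $p^j$-th powers of the matrix coefficients of the action of $\End(X)$ on $U_Y$. By the injectivity in Proposition~\ref{prop:prim},
\begin{equation}\label{eq:twist}
\Phi_{M_j(Y)}(X)\cong\Fr^*(U_Y^{(j)})\qquad\text{for all }j\ge r,
\end{equation}
where \eqref{eq:compatible} identifies the invertible factors on the two sides.

Let $\delta\colon\one\to\cO_X$ be the product of the determinants of the actions on the $U_Y^{(r)}$.

\begin{lemma}\label{lem:delta}
The coordinate algebra of $\GL(X)$ is $\cO_X[\delta^{-1}]$. Any morphism $\one\to\cO_X$ with non-zero image in $\cO_0$ acts injectively on $\cO_X$.
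\end{lemma}

\begin{proof}
The map $\cO_X\to\cO_0$ is a composite of maps $H\to A$ as in \eqref{eq:gr} with $K$ finite. So its kernel is nilpotent. An element that acts injectively on $A$ does so on $K\o A$, hence on $H$, which proves the second claim.

For the first claim, $\delta$ is multiplicative, so it is invertible on $\GL(X)$. Conversely, over $\cO_0[\delta^{-1}]$ the universal endomorphism of $X$ is invertible, since it is invertible on every $U_Y$. Invertibility lifts along nilpotent ideals.
\end{proof}

\section{Tensor product theorems}\label{sec:steinberg}

Let $\bD=(D_M)$ be a family indexed by the cuspidal modules $M$, where $D_M$ is a simple $\kk S_{c_M}$-module and almost all $c_M$ are zero. Set
$$
T_\bD(X):=\bigotimes_M\bS_{D_M}(\Phi_M(X)).
$$
This is a polynomial representation of degree $\sum_Mc_M\deg M$. It is non-zero if and only if $D_M\in\Omega(\Phi_M(X))$ for all $M$.

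\begin{theorem}\label{thm:polynomial}
Let $X$ be an object of a finite symmetric tensor category. The non-zero $T_\bD(X)$ are, without repetition, the irreducible polynomial representations of $\GL(X)$.
\end{theorem}

\begin{proof}
Fix $d\ge1$, and put $X'=\kk^d\o X$, $\cS=\cS_d(X')$ and $A=\iEnd X$. The diagonal torus of $\GL_d$ gives idempotents $e_\alpha$ of $\cS$, indexed by the $\alpha\in\mathbb N^d$ with sum $d$. The \emph{width} of $\alpha$ is its number of non-zero entries. The idempotent $e_{(d,0,\dots,0)}$ cuts $\cS_d(X)$ out of $\cS$, and $T_\bD(X)$ out of $T_\bD(X')$. So it suffices to prove the theorem for $X'$ in degree $d$. From now on, $\bD$ has degree $d$, and $c_M=0$ unless $M$ occurs in $X$.

Fix $1\le c\le d$, and let $e$ be the sum of the $e_\alpha$ with support $\{1,\dots,c\}$. Then
$$
e\cS e=\bigoplus_{(n_{ij})}\ \bigotimes_{i,j}\Gamma^{n_{ij}}A,
$$
where $(n_{ij})$ runs over the $c\times c$ matrices over $\mathbb N$ with total sum $d$ and no zero row or column. Each summand is embedded by a relative trace. The matrices with exactly $c$ non-zero entries give a subalgebra $R$, which is the degree $d$ part of $\big(\bigoplus_{a\ge1}\cS_a(X)\big)^{\o c}\rtimes S_c$.

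Let $\ol R$ be the quotient of $R$ in which each $\cS_a(X)$ is replaced by $Q_a(A)$. By Lemmas~\ref{lem:schur} and~\ref{lem:cuspidal}, a quotient of $\ol R$ by a nilpotent ideal is Morita equivalent to a product of algebras
$$
\iEnd\Big(\bigotimes_M\Phi_M(X)^{\o c_M}\Big)\rtimes\prod_MS_{c_M},
$$
one for each family $(c_M)$ of degree $d$ with sum $c$. The groups act by inner automorphisms, so these crossed products are tensor products with the group algebra. Hence the simple $\ol R$-modules are, without repetition, the $I_\bD\o L$, where $L$ is simple, $\sum c_M=c$, and $I_\bD$ is induced from $\bigotimes_M\Phi_M(X)^{\o c_M}\o D_M$.

We first show that $T=T_\bD(X')$ is simple. Take $c=\sum c_M$. By additivity, $\Phi_M(X')$ is a sum of $d$ copies of $\Phi_M(X)$, so $T$ has no weights of width greater than $c$. The multilinear part of $\bS_D(Y_1\oplus\dots\oplus Y_n)$, for $D$ of degree $n$, is $D\o Y_1\o\dots\o Y_n$. Hence $eT\cong I_\bD$, which is simple.

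By \eqref{eq:image}, $T$ is both a quotient and a submodule of $W=\bigotimes_M\Phi_M(X')^{\o c_M}$. The object $W$ is a direct sum of copies $W_i$ of $\bigotimes_M\Phi_M(X)^{\o c_M}$, indexed by $i\in\{1,\dots,d\}^c$. The copy $W_0$ with index $(1,\dots,c)$ lies in $eW$. The matrix $\sum_aE_{i_a,a}\in\End(\kk^d)$ maps $W_0$ onto $W_i$. The transposed matrix, followed by the projection to $W_0$, is the projection to $W_i$. Therefore $W$ is generated by $eW$ and has no non-zero submodule killed by $e$. The first property passes to quotients and the second to submodules, so $T$ has both. Hence $T$ is simple. It determines $c$, as the largest width of a weight, and then $eT$ determines $\bD$.

Conversely, let $F$ be irreducible of degree $d$, and let $c$ be the largest width of a weight of $F$. Then $eF$ is a simple $e\cS e$-module. Consider a relative trace
$$
\Gamma^{b_1}(AE_{i_1,j_1})\o\dots\o\Gamma^{b_l}(AE_{i_l,j_l})\to\cS,\qquad b_1,\dots,b_l>0,
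$$
where the pairs $(i_a,j_a)$ need not be distinct. It is obtained from a morphism to $e_b\cS e_b$ by multiplying with the matrices $\sum_aE_{i_a,a}$ and $\sum_aE_{a,j_a}$ on the left and right. So it acts by zero on $F$ if $l>c$. This applies to the summands of $e\cS e$ outside $R$, and to the kernel of $R\to\ol R$. Thus $eF$ is a simple $\ol R$-module, say $I_\bD\o L$. The same remarks apply to $T_\bD(X')$, so $eF\cong e\,T_\bD(X')\o L$ as $e\cS e$-modules. It follows that $F\cong T_\bD(X')\o L$, and $L\cong\one$ by \eqref{eq:compatible}.
\end{proof}

For $X\in\Ver_{p^r}$, we call a non-zero $T_\bD(X)$ \emph{restricted} if $c_M=0$ whenever $\deg M\ge p^r$. This notion depends on $r$.

\begin{theorem}\label{thm:steinberg}
Let $X\in\Ver_{p^r}$. There are finitely many restricted representations. The irreducible representations of $\GL(X)$ are, without repetition, the $R\o\Fr^*W$, with $R$ restricted and $W$ a simple $\prod_Y\GL(U_Y^{(r)})$-module. Such a product is polynomial if and only if $W$ is.
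\end{theorem}

\begin{proof}
Only finitely many modules of degree less than $p^r$ occur in $X$. Every object $Z$ is a quotient of some $F_r(T)$, so \eqref{eq:image} shows that $\Omega(Z)$ lies in the finite set $\Omega(\kk^{\dim T})$. This proves the first claim.

By Corollary~\ref{cor:high} and \eqref{eq:twist}, the factors of $T_\bD(X)$ with $\deg M\ge p^r$ multiply to
$$
\Fr^*\Big(\bigotimes_Y\bigotimes_{j\ge r}\bS_{D_{j,Y}}(U_Y^{(j)})\Big).
$$
Here $D_{j,Y}$ is $D_{M_j(Y)}$, twisted by the sign if $\varepsilon_Y=\ol\one$. By the classical tensor product theorem of Steinberg, the non-zero modules in brackets are, without repetition, the simple polynomial modules $W$. So Theorem~\ref{thm:polynomial} gives the result for polynomial representations.

By Lemma~\ref{lem:delta}, polynomial representations form a full subcategory of all representations, closed under subquotients. Moreover, every representation of finite length becomes polynomial after twisting by a power of $\delta$. This twist only multiplies $W$ by determinants, and the theorem follows.
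\end{proof}

\section{Non-vanishing of Schur functors}\label{sec:hook}

In characteristic zero, the Schur functors that do not vanish on a super vector space are labeled by the partitions in a hook \cite{BR87}. We now prove the analog for semisimple objects of $\Ver_{p^r}$.

\begin{definition}\label{def:core}
Let $X\in\Ver_{p^r}$ be semisimple. For $1\le s\le p-1$, let $n_s(X)$ be the sum of $t_2\cdots t_r$ over the simple summands $L(s,t_2,\dots,t_r)$ of $X$, counted with multiplicity. Put $m_c=\sum_{s\ge c}n_s(X)$ and
$$
\beta(X)=\{\,p-c+pl\ :\ 1\le c\le p-1,\ 0\le l<m_c\,\}.
$$
This set has $N=\sum_ss\,n_s(X)$ elements. Let $\kappa(X)$ be the partition with $\beta(X)=\{\kappa_i+N-i:1\le i\le N\}$. It is a $p$-core.
\end{definition}

We recall some standard facts. The space $\bigoplus_d\mathbb C\o K_0(\operatorname{proj}\kk S_d)$ is the basic representation of $\widehat{\mathfrak{sl}}_p$, with $e_i$ and $f_i$ acting by $i$-restriction and $i$-induction. The simple modules form its crystal, in which $\tilde f_i$ adds a good node of residue $i$ \cite{Kle05}. For a $p$-core $\kappa$, the Specht module $S^\kappa$ is simple and projective. Its class is an extremal vector, on which $h_i$ acts by the number of addable minus the number of removable $i$-nodes.

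Write $\kappa=s_{i_1}\cdots s_{i_l}\varnothing$ with $l$ minimal, where $s_i$ adds all addable $i$-nodes. The \emph{Demazure crystal} of $\kappa$ is the set
$$
B(\kappa)=\{\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_l}^{a_l}\varnothing\ :\ a_1,\dots,a_l\ge0\}\setminus\{0\}.
$$
The Demazure module $V(\kappa)$ is generated from $[S^\kappa]$ by the $e_i$. It is spanned by the vectors $f_{i_1}^{a_1}\cdots f_{i_l}^{a_l}[S^\varnothing]$ and has dimension $|B(\kappa)|$, see \cite{Kas93}. Finally, suppose that for some residue $i_0$, each $h_{i_0-s}$ with $1\le s\le p-1$ acts on $[S^\kappa]$ by $-n_s\le0$. Then, by \cite{FL06},
\begin{equation}\label{eq:demazure}
|B(\kappa)|=\dim V(\kappa)=\prod_{s=1}^{p-1}\binom ps^{n_s}.
\end{equation}
The core $\kappa(X)$ has $m_s-m_{s+1}=n_s(X)$ removable nodes and no addable nodes of residue $-N-s$. So \eqref{eq:demazure} applies to it, with $n_s=n_s(X)$.

\begin{theorem}\label{thm:hook}
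If $X\in\Ver_{p^r}$ is semisimple, then $\Omega(X)=B(\kappa(X))$. In particular, $\Omega(X)$ has $\prod_s\binom ps^{n_s(X)}$ elements.
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{lem:core}
For $\kappa=\kappa(X)$, we have $S^\kappa\in\Omega(X)$.
\end{lemma}

\begin{proof}
The object $X$ is the image of a tilting $\SL_2^r$-module $T$ under $F_1\o\dots\o F_r$. As $S^\kappa$ is simple and projective, its Schur functor is given by an idempotent, and its value on $T$ has character the Schur polynomial $s_\kappa$ in the weights of $T$. Hence
$$
\FPdim\bS_{S^\kappa}(X)=s_\kappa(\mathcal A),
$$
where $\mathcal A$ is the multiset of eigenvalues on $T$ of the diagonal element given by $(\xi_1,\dots,\xi_r)$.

This multiset is a union of \emph{arcs}
$$
\{x\xi_1^{s-1},\,x\xi_1^{s-3},\,\dots,\,x\xi_1^{1-s}\},\qquad x=e^{\theta\sqrt{-1}},\quad|\theta|\le\sum_{k=2}^r\frac{(p-1)\pi}{p^k}<\frac\pi p,
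$$
and there are $n_s(X)$ arcs of size $s$. Each arc consists of distinct $p$-th roots of a single number $y$. Suppose two arcs, with parameters $(s,\theta)$ and $(s',\theta')$, have the same $y$. Then $(\theta-\theta')p/\pi$ is an integer congruent to $s-s'$ modulo $2$, and its absolute value is less than $2$. So its absolute value is at most $|s-s'|$, and one arc contains the other.

By the bialternant formula, in its confluent form, $s_\kappa(\mathcal A)$ is up to sign the determinant of the map
$$
\operatorname{span}\{z^b:b\in\beta(X)\}\to\mathbb C[z]\Big/\prod_{a\in\mathcal A}(z-a).
$$
Suppose that $g(z)=\sum_cz^{p-c}g_c(z^p)$, with $\deg g_c<m_c$, is a non-zero element of the kernel. Let $c$ be maximal with $g_c\ne0$. Fix $y$, and let $\nu$ be the number of arcs of size at least $c$ that belong to $y$. Since these arcs are nested, $g$ vanishes to order at least $\nu$ at $c$ distinct $p$-th roots of $y$. Let $z_1(w),\dots,z_c(w)$ be the corresponding branches of $w^{1/p}$ near $w=y$. The matrix $(z_a(w)^{p-b})_{1\le a,b\le c}$ is invertible near $y$, by Vandermonde. Hence $g_c(w)$ vanishes to order at least $\nu$ at $y$. Summing over $y$ gives at least $m_c$ zeros of $g_c$, a contradiction.
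\end{proof}

\begin{lemma}\label{lem:count}
If $Z=\bigoplus_sE_1(s)^{\oplus n_s}\in\Ver_p$, then $|\Omega(Z)|\le\prod_s\binom ps^{n_s}$.
\end{lemma}

\begin{proof}
Put $n=\sum n_s$, which we may assume positive. We count in two ways the irreducible polynomial representations of $\GL(Z)$ of degree at most $x$. By Theorem~\ref{thm:steinberg} with $r=1$, they correspond to an element $D\in\Omega(Z)$ together with partitions $\mu^s$ with at most $n_s$ rows, the degree being $\deg D+p\sum_s|\mu^s|$. As $x\to\infty$, their number is asymptotic to
\begin{equation}\label{eq:count}
|\Omega(Z)|\,\frac{(x/p)^n}{n!\,\prod_sn_s!}.
\end{equation}

The second count uses highest weights, as in \cite{Ven}. Write $Z=Z_1\oplus\dots\oplus Z_n$ with $Z_i=E_1(s_i)$. Let $F$ be irreducible, and let $\alpha\in\mathbb N^n$ be its lexicographically largest weight. Then $\alpha_i\ge\alpha_{i'}$ whenever $i<i'$ and $s_i=s_{i'}$. Choose a composition factor of the weight space $F_\alpha$ under $\prod_i\GL(Z_i)$. By Lemma~\ref{lem:schur} and \eqref{eq:compatible}, it has the form $\bigotimes_i\Phi_{M_i}(Z_i)$, with $M_i$ of degree $\alpha_i$.

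We claim that the tuple $(M_i)$ determines $F$. The matrices whose leading principal blocks are invertible factor uniquely as $u^-\ell u^+$, with $u^\pm$ block unitriangular and $\ell$ block diagonal. By Lemma~\ref{lem:delta}, $\cO_Z$ embeds in the coordinate algebra of this open subscheme. Since $\alpha$ is maximal, the matrix coefficients of $F_\alpha$ at $u^-\ell u^+$ are those at $\ell$. So two irreducible representations with the same tuple have coefficient spaces in $\cO_Z$ with non-zero intersection. They are then isomorphic by Lemma~\ref{lem:schur}.

It remains to count tuples. The object $E_1(s)$ is the image of the natural module under a symmetric monoidal functor $\Tilt\GL_s\to\Ver_p$ that factors through the semisimplification, see \cite{CEN,Ven}. By Schur--Weyl duality, $\kk S_d$ therefore acts on $E_1(s)^{\o d}$ through a semisimple quotient. The simple modules of this quotient are labeled by the partitions $\lambda$ of $d$ with at most $s$ rows and $\lambda_1-\lambda_s\le p-s$. The number of these is eventually periodic in $d$, with mean $\frac1s\binom{p-1}{s-1}=\frac1p\binom ps$. So the number of tuples of total degree at most $x$ is asymptotically at most
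$$
\prod_s\Big(\frac1p\binom ps\Big)^{n_s}\cdot\frac{x^n}{n!\,\prod_sn_s!}.
$$
Comparison with \eqref{eq:count} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Let $\kappa=\kappa(X)$. The restriction of $\Hom(P,X^{\o d})$ to $S_{d-1}$ is $\Hom(P\o X^*,X^{\o(d-1)})$, and $P\o X^*$ is projective. So the span of the classes $[P(D)]$ with $D\in\Omega(X)$ is stable under all $e_i$. By Lemma~\ref{lem:core}, it contains $V(\kappa)$. Hence it contains the classes of the projective modules $f_{i_1}^{a_1}\cdots f_{i_l}^{a_l}S^\varnothing$, and all indecomposable summands of these modules occur in $X$. By adjunction, $P(\tilde f_iD)$ is a summand of $f_iP(D)$ whenever $\tilde f_iD\ne0$. Therefore $B(\kappa)\subset\Omega(X)$.

For the converse, write $X$ as the image of an object $\widetilde X$ of $\Ver_p\boxtimes\Tilt\SL_2^{r-1}$ under the symmetric monoidal functor given by $F_2,\dots,F_r$. Forgetting the action of $\SL_2^{r-1}$ is faithful, and sends $\widetilde X$ to $Z=\bigoplus_sE_1(s)^{\oplus n_s(X)}$. So an element of $\kk S_d$ that kills $Z^{\o d}$ also kills $X^{\o d}$. By \eqref{eq:image}, $\Omega(X)\subset\Omega(Z)$. Now Lemma~\ref{lem:count} and \eqref{eq:demazure} give $|\Omega(X)|\le|B(\kappa)|$.
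\end{proof}

\section{The classification and its consequences}\label{sec:classification}

\subsection{Irreducible representations}

Let $X=\bigoplus_tU_t\o L(t)$ be a semisimple object of $\Ver_{p^r}$, where $t$ runs over the labels of length $r$. Let $u=(u_1,\dots,u_j)$ be a label with $1\le j<r$. Applying Corollary~\ref{cor:high} in $\Ver_{p^j}$, we obtain a cuspidal module $M(u):=M_j(L(u))$ of degree $p^j$. We define the representations
$$
X_u:=\Phi_{M(u)}(X),\qquad X_\varnothing:=X
$$
of $\GL(X)$. Put $\varepsilon_u=\ol\one^{\o\sum_k(u_k-1)}$ if $p>2$, and $\varepsilon_u=\one$ if $p=2$.

\begin{theorem}\label{thm:classification}
As an object of $\Ver_{p^r}$,
$$
X_u\cong\varepsilon_u\o\bigoplus_vU_{(u,v)}^{(j)}\o L(v),
$$
where $v$ runs over the labels of length $r-j$. The irreducible representations of $\GL(X)$ are, without repetition,
$$
\bigotimes_u\bS_{D_u}(X_u)\ \o\ \Fr^*W.
$$
Here $u$ runs over the labels of length $0,\dots,r-1$, each $D_u$ lies in $B(\kappa(X_u))$, and $W$ is a simple $\prod_t\GL(U_t^{(r)})$-module.
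\end{theorem}

\begin{proof}
Let $M$ be cuspidal of degree $p^j$, with $1\le j<r$. By additivity and Proposition~\ref{prop:shift},
$$
\Phi_M(X)\cong\bigoplus_{u,v}U_{(u,v)}^{(j)}\o\Phi_M(L(u))\o L(v),
$$
where $u$ has length $j$. By Corollary~\ref{cor:high}, $\Phi_M(L(u))$ vanishes unless $M\cong M(u)$, and the $M(u)$ are pairwise non-isomorphic. The object $\Phi_{M(u)}(L(u))$ is invertible. It is a subquotient of $L(u)^{\o p^j}$, so for $p>2$ it has the parity of $L(u)$. Hence it is $\varepsilon_u$.

This proves the formula for $X_u$. It also shows that the $X_u$ include all non-zero values on $X$ of cuspidal functors of degree less than $p^r$. They are semisimple objects, so the result follows from Theorems~\ref{thm:steinberg} and~\ref{thm:hook}.
\end{proof}

\begin{corollary}
The number of restricted representations of $\GL(X)$ is
$$
\prod_t\prod_{k=1}^r\binom p{t_k}^{t_{k+1}\cdots t_r\,\dim U_t}.
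$$
If $X$ is simple, every irreducible representation is uniquely a restricted one twisted by a power of the character $\delta$ of degree $p^r$.
\end{corollary}

\begin{proof}
Multiply the cardinalities in Theorem~\ref{thm:hook} over all $u$. The factor $\varepsilon_u$ at most exchanges $s$ and $p-s$, and entries $t_k=p$ contribute the factor $1$.
\end{proof}

\begin{example}
For the generator $E_r(2)=L(1,\dots,1,2)$, with $r\ge2$, the count is $p^r\cdot p^{r-1}(p-1)/2$. This is $p^r$ times the number of simple objects of $\Ver_{p^r}^+$, as one expects from the analogy with $\GL_2$.

For a case with two non-trivial digits, take $p=5$ and $X=L(2,2)\in\Ver_{25}$. Then $\kappa(X)=(6,6,3,3)$, and its Demazure crystal has $100$ elements. The only other non-zero $X_u$ is $X_{(2)}\cong E_1(3)$. Its core is $(2,2,2)$, with a Demazure crystal of $10$ elements. So $\GL(X)$ has $1000$ restricted representations.
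\end{example}

\subsection{Modules for symmetric groups}

Let $\rho(z)$ be the generating function of the $p$-regular partitions, and let $\varphi$ be Euler's function.

\begin{corollary}
Let $b_d$ be the number of indecomposable $\kk S_d$-modules that occur in some semisimple object of $\Ver_{p^r}$. Then
$$
\sum_{d\ge0}b_dz^d=\prod_{j\ge0}\rho(z^{p^j})^{\varphi(p^{\min(j,r)})}.
$$
\end{corollary}

\begin{proof}
Take $X$ semisimple with all $\dim U_t\ge d$. Every module of degree $d$ that occurs in a semisimple object occurs in $X$. By Lemma~\ref{lem:schur}, $b_d$ is therefore the number of irreducible polynomial representations of degree $d$. By Theorem~\ref{thm:classification} and Corollary~\ref{cor:high}, the cuspidal modules $M$ of degree $p^j$ that occur in $X$ correspond to the labels of length $\min(j,r)$, and there are $\varphi(p^{\min(j,r)})$ of these. Each $\Phi_M(X)$ contains $d$ copies of an invertible object as a summand, so $\Omega(\Phi_M(X))$ contains all simple modules of degree at most $d$. Now apply Theorem~\ref{thm:polynomial}.
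\end{proof}

For $p=3$ and $r=1$, the category $\Ver_3$ is that of super vector spaces, and we recover the count of signed Young modules in \cite{Don01}. Without semisimplicity, the picture is much larger: by Corollary~\ref{cor:high}, the assignment $Y\mapsto M_r(Y)$ embeds the isomorphism classes of all indecomposable objects of $\Ver_{p^r}$ into those of indecomposable $\kk S_{p^r}$-modules.

\end{document}
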